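\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Bx}{B_{\chi\chi}}
\newcommand{\Oh}{\Omega h^2}
\newcommand{\GeV}{\,{\rm GeV}}
\newcommand{\sv}{\langle\sigma v\rangle}
\newcommand{\mlo}{m_{\rm lo}}
\newcommand{\mhi}{m_{\rm hi}}
\newcommand{\Yeq}{Y_{\rm eq}}
\begin{document}

\begin{center}
{\large\bf The largest invisible width of the MSSM Higgs allowed by\\
dark matter and the lepton dipole moments}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\noindent{\small
Recent scans of the MSSM with real parameters and heavy sfermions exclude a
thermal neutralino light enough to appear in Higgs decays. We show that such a
neutralino is allowed if the bino mass is complex, and we bound its largest
possible branching fraction from both sides. The analysis is analytic and uses
tree-level couplings. For real parameters, a sum rule between the $h$, $H$ and
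$Z$ couplings limits the branching fraction into a dark matter neutralino to
$0.33\%$ above $30$~GeV and to $0.11\%$ above $54$~GeV, for $\tan\beta\ge2$,
even in the blind spots of direct detection. For arbitrary phases, heavy scalars
and charginos above $1$~TeV, the maximum for a thermal relic lies between
$3.4\%$ and $4.8\%$ if $\tan\beta\ge2$, and between $0.6\%$ and $1.1\%$ if
$\tan\beta\ge5$. The lower values are reached by explicit models which have
$\Oh=0.12$ in standard cosmology and agree with LZ, the electron electric dipole
moment and the muon $g-2$. Those with $\tan\beta=2$ can be tested at the
high-luminosity LHC.}

\section{Introduction}

If the lightest neutralino $\chi$ is stable and its mass $m$ is below $m_h/2$,
the Higgs boson can decay into dark matter. B\'elanger, Boudjema, Cottrant,
Godbole and Semenov \cite{source} asked how large the branching fraction $\Bx$
can be once gaugino mass unification is dropped. From a scan over real
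parameters at $\tan\beta=5$, subject to LEP, the relic density and $g-2$, they
obtained about $70\%$. The direct limit is now $10.7\%$ \cite{ATLASinv}. The
high-luminosity LHC should reach about $2.5\%$ \cite{HL} and a Higgs factory a
few per mille \cite{future}. One would like to know whether neutralino dark
matter can still give a signal in this range.

The recent literature suggests that it cannot. With heavy sfermions a light
neutralino must annihilate through the $Z$ or the $h$ pole
\cite{HI,Barman17}. Barman {\it et al.} \cite{Barman} found that little of
either region survives the LHC and the first LZ data. Bao, Bisal and Cao
\cite{Bao} have since excluded both with the 2024 LZ data, the $h$ pole at more
than $5.9\sigma$, and Ref.~\cite{BSS} turns to non-standard cosmology. These
studies are scans over real parameters.

The aim of this letter is to answer the question of Ref.~\cite{source} for
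complex $M_1$, $M_2$ and $\mu$, without a scan. We derive upper bounds on $\Bx$
and construct thermal relics which come close to them. At $\tan\beta=2$ these
have a branching fraction thirty times larger than real parameters allow at the
same neutralino mass.

Several ingredients are known. A pseudoscalar Higgs coupling escapes direct
detection \cite{LSZ}. This has been used in the singlet-doublet model, where the
Yukawa couplings are free, including near the Higgs pole \cite{AbeSato,Fraser}.
The closest work in the MSSM is that of Carena, Osborne, Shah and Wagner
\cite{Carena}, who used a small phase of $M_1$ at the Higgs pole to fit the
Galactic Centre excess. Their higgsinos, at a few hundred GeV, are too light for
the present spin-dependent limit. It is also known that electric dipole moments
(EDMs) are less sensitive to the phase of $M_1$ than to that of $M_2$
\cite{GR,LPR}. What we add is a bound for real parameters that covers the blind
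spots, a nearly saturated bound for complex ones, and the demonstration that the
MSSM retains a thermal solution with $\Bx$ of a few per cent.

We begin with the couplings. Write, in two-component notation,
${\cal L}=\frac12(y_h h+y_H H)\chi\chi+{\rm h.c.}$ with $m>0$ and
$y_h=y_S+iy_P$. For a Higgs boson with otherwise standard couplings,
\begin{equation}\label{R}
R\equiv\frac{\Gamma(h\to\chi\chi)}{\Gamma_{\rm SM}}=K\,u\,(y_P^2+u^2y_S^2),
\qquad \Bx=\frac{R}{1+R},
\end{equation}
where $u=(1-4m^2/m_h^2)^{1/2}$ and $K=m_h/(16\pi\Gamma_{\rm SM})=607$. We take
$m_h=125.1$~GeV, $\Gamma_{\rm SM}=4.1$~MeV, $v=246.2$~GeV and
$\kappa^2\equiv m_Z^2s_W^2=1920\GeV^2$.

Let ${\cal M}$ be the neutralino mass matrix in the basis
$(\tilde B,\tilde W^3,\tilde H_d,\tilde H_u)$. The state $\chi$ is a unit vector
$n$ with ${\cal M}n=mn^*$. With $\zeta=c_Wn_2-s_Wn_1$ and
$\eta=c_\beta n_3-s_\beta n_4$, this reads
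\begin{align}
M_1n_1-\kappa\eta&=mn_1^*, & M_2n_2+m_W\eta&=mn_2^*,\label{gaugino}\\
m_Zc_\beta\zeta-\mu n_4&=mn_3^*, & -m_Zs_\beta\zeta-\mu n_3&=mn_4^*.
\label{higgsino}
\end{align}
For $D=|\mu|^2-m^2>0$ the solution of Eqs.~(\ref{higgsino}) is
\begin{equation}\label{n34}
n_3=-\frac{m_Z}{D}(s_\beta\mu^*\zeta+mc_\beta\zeta^*),\qquad
n_4=\frac{m_Z}{D}(c_\beta\mu^*\zeta+ms_\beta\zeta^*).
\end{equation}
The Higgs couplings are the derivatives of $-n^T{\cal M}n$, at fixed $n$, with
respect to the vacuum expectation values. They equal $-2m_Z\zeta n_3/v$ for
$v_d$ and $2m_Z\zeta n_4/v$ for $v_u$. Define
\[
X=m_Z^2|\zeta|^2/D,\qquad \phi=\arg(\mu^*\zeta^2).
\]
Rotating by the Higgs mixing angle $\alpha$ gives
\begin{align}
y_h&=\frac{2X}{v}\left[m\sin(\beta-\alpha)+|\mu|e^{i\phi}\cos(\beta+\alpha)\right],
\nonumber\\
y_H&=\frac{2X}{v}\left[m\cos(\beta-\alpha)+|\mu|e^{i\phi}\sin(\beta+\alpha)\right],
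\label{couplings}\\
\Delta&\equiv|n_3|^2-|n_4|^2=-X\cos2\beta ,\nonumber
\end{align}
where $\Delta$ sets the $Z\chi\chi$ coupling. No expansion in the mixing has
been made. For real parameters the brackets are those familiar from the study of
blind spots \cite{CHPR,HW}. A standard $h$ has $\alpha=\beta-\pi/2$, and then
\begin{equation}\label{yh}
y_h=\frac{2X}{v}\,(m+p\,e^{i\phi}),\qquad p=|\mu|\sin2\beta .
\end{equation}

These formulae show where to look. For a bino $X\simeq\kappa^2/|\mu|^2$, so the
invisible width falls as $|\mu|^{-2}$. Spin-dependent scattering falls as
$|\mu|^{-4}$, and we shall see that the EDM falls as $|\mu|^{-3}$.
Spin-independent scattering vanishes at $\cos\phi=-m/p$. Heavy higgsinos and a
phase near $\pi/2$ therefore relax the constraints faster than they reduce the
signal.

\section{Models and constraints}

We assume throughout that $\tan\beta\ge2$, that $h$ has standard couplings to
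ordinary particles and that squark exchange is negligible. For the relic density
we also decouple the sleptons and the other Higgs bosons. Heavy stops are needed
in any case to obtain the Higgs mass: of order $10$~TeV for $\tan\beta=5$ and
$10^3$~TeV for $\tan\beta=2$ \cite{minisplit}.

ATLAS excludes higgsinos between $450$ and $900$~GeV when they decay to a light
bino \cite{ATLASino}. We consider three classes of models, each with arbitrary
complex $M_1,M_2,\mu$ and $10\GeV\le m<m_h/2$:
\begin{center}
\begin{tabular}{lll}
(a) & $\tan\beta\ge2$, & $m_{\chi_1^+}\ge1$~TeV;\\
(b) & $\tan\beta\ge5$, & $m_{\chi_1^+}\ge1$~TeV;\\
(c) & $\tan\beta\ge2$, & $m_{\chi_1^+}\ge900$~GeV.
\end{tabular}
\end{center}
Class (c) extends to the edge of the ATLAS exclusion. Our bound for real
parameters will not use the LHC chargino limit.

The spin-independent (SI) and spin-dependent (SD) cross sections on a nucleon,
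with reduced mass $\mu_N$, are \cite{JKG}
\begin{equation}\label{dd}
\sigma_{\rm SI}=\frac{\mu_N^2m_N^2F^2}{\pi v^2m_h^4}\,y_{\rm SI}^2,\qquad
\sigma_{\rm SD}^n=\frac{3\mu_N^2a_n^2}{4\pi v^4}\,\Delta^2,\qquad
y_{\rm SI}=y_S+\rho\,{\rm Re}\,y_H .
\end{equation}
Here $\rho=(m_h^2/m_H^2)(F_d\tan\beta-F_u\cot\beta)/F$, where $F_u$ and $F_d$
are the scalar form factors summed over up-type and down-type quarks. Lattice
results \cite{FLAG} give $F_u\simeq F_d$, $F=F_u+F_d=0.29$ and
$a_n=(\Delta u-\Delta d-\Delta s)_n=-1.16$. Note that $\rho\ge0$ for
$\tan\beta\ge2$. As $m$ goes from $30$~GeV to $m_h/2$, the coefficient of
$y_{\rm SI}^2$ goes from $5.1$ to $5.3\times10^{-43}\,{\rm cm}^2$, and that of
$\Delta^2$ from $2.8$ to $2.9\times10^{-38}\,{\rm cm}^2$.

The LZ limits \cite{LZ} have broad minima of $2.2\times10^{-48}\,{\rm cm}^2$
(SI, at $40$~GeV) and $3.7\times10^{-43}\,{\rm cm}^2$ (SD, at $46$~GeV). To call
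a model allowed we require it to lie below these minima. To exclude a model with
$m\ge30$~GeV we use the weaker values $4\times10^{-48}$ and
$7\times10^{-43}\,{\rm cm}^2$, which leave room for the mass dependence. If
$\chi$ is a fraction $\xi$ of the dark matter, this means
\begin{equation}\label{LZ}
\sqrt\xi\,|y_{\rm SI}|<2.8\times10^{-3},\qquad
\sqrt\xi\,\Delta<5.0\times10^{-3}.
\end{equation}

By a thermal relic we mean one whose yield starts in equilibrium and obeys the
standard equation \cite{GG}
\begin{equation}\label{boltz}
\frac{dY}{dx}=-\lambda\,(Y^2-\Yeq^2),\quad
\lambda=\sqrt{\frac{\pi g_*}{45}}\,\frac{M_{\rm Pl}\,m\,\sv}{x^2},\quad
\Yeq=\frac{45x^2K_2(x)}{2\pi^4h_{\rm eff}},
\end{equation}
with $x=m/T$ and $\Oh=2.74\times10^8\,(m/{\rm GeV})\,Y(\infty)$. The observed
value is $0.12$ \cite{Planck}. We need only bounds on the solution. Let
$\omega(x)=2.74\times10^8\,(m/{\rm GeV})\,\Yeq(x)$ and
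\[
J(x)=1.18\times10^{10}\GeV^2\int_x^\infty g_*^{1/2}\,\sv\,\frac{dx'}{x'^2}.
\]
Then, for every $x$ in the non-relativistic regime,
\begin{equation}\label{bracket}
\frac{1}{1/\omega(x)+J(x)}\ \le\ \Oh\ \le\ \omega(x)+\frac1{J(x)} .
\end{equation}
To see this, note that $\Yeq$ decreases, so that $Y\ge\Yeq$ and $Y$ never
increases. Integrating $d(1/Y)/dx'\le\lambda$ from $x$ to infinity gives the
left inequality. For the right one put $w(x')=Y(x')-\Yeq(x)$ for $x'\ge x$. If
$w$ reaches zero there is nothing to prove. Otherwise
$Y^2-\Yeq^2\ge w^2$, hence $d(1/w)/dx'\ge\lambda$ and
$w(\infty)\le1/\int_x^\infty\lambda\,dx'$.

From the equation of state of the plasma \cite{DHS} we use only the following:
$g_*^{1/2}\le10$ and $h_{\rm eff}\le90$ below $T=2.5$~GeV, $g_*^{1/2}\ge8$ above
$1$~GeV, and $h_{\rm eff}\ge70$ above $2$~GeV. It follows that
\begin{equation}\label{omega}
\omega(22)\ge0.0275\,\frac{m}{\rm GeV}\quad(m\le55\GeV),\qquad
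\omega(27)\le0.02\quad(58\le m/{\rm GeV}\le60).
\end{equation}

The muon $g-2$ favoured light sleptons in Ref.~\cite{source}, but no longer
does. The difference between experiment and the Standard Model is now
$(38\pm63)\times10^{-11}$ \cite{g2}. With complex parameters the relevant dipole
moment is the electron EDM, $|d_e|<4.1\times10^{-30}\,e\,$cm \cite{JILA}.

\section{Results}

Consider first real parameters. If only $h$ is exchanged, the SI limit bounds
$\Bx$ directly \cite{portal}. In the MSSM, however, $H$ exchange can cancel $h$
exchange \cite{HW}, and a large $y_S$ might hide in this blind spot. SD
scattering is known to probe such regions \cite{unblind}. The following identity
turns this into a bound on the Higgs coupling. From Eqs.~(\ref{couplings}),
\begin{equation}\label{sumrule}
\sin(\beta+\alpha)\,y_h-\cos(\beta+\alpha)\,y_H=\frac{2m\Delta}{v},
\end{equation}
whatever $M_1$, $M_2$ and $\mu$ are. Set $\alpha=\beta-\pi/2$, take the real
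part and eliminate ${\rm Re}\,y_H$ in favour of $y_{\rm SI}$. The result is
\begin{equation}\label{convex}
y_S=\theta\,y_{\rm SI}+(1-\theta)\,\frac{2m\Delta}{v|\cos2\beta|},\qquad
\theta=\frac{\sin2\beta}{\sin2\beta+\rho|\cos2\beta|}\in(0,1].
\end{equation}
The scalar coupling is thus a weighted mean of two quantities, each of which is
limited by LZ. For real parameters $y_P=0$. Since $|\cos2\beta|\ge0.6$,
Eqs.~(\ref{R}), (\ref{LZ}) and (\ref{convex}) give
\[
\xi R\le u^3\max\left\{4.8\times10^{-3},\ 2.8\times10^{-6}(m/{\rm GeV})^2\right\}.
\]
Now $u^3$ equals $0.676$ at $30$~GeV and $0.129$ at $54$~GeV, and $m^2u^3$ has a
single maximum, of $727\GeV^2$, at $39.6$~GeV. Therefore
\begin{equation}\label{real}
\xi\Bx<0.33\%\quad(m\ge30\GeV),\qquad \xi\Bx<0.11\%\quad(m\ge54\GeV).
\end{equation}
This holds for any $m_H$, any slepton masses and any cosmological history. In
this mass range, a branching fraction of one per cent into the dominant
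component of dark matter requires CP violation.

We now allow arbitrary phases and bound $\Bx$ by the chargino mass. The smallest
singular value of a square matrix cannot exceed the norm of any row or column.
Applied to the chargino matrix, this gives
\[
|M_2|,\ |\mu|\ \ge\ L\equiv(m_{\chi_1^+}^2-2m_W^2c_\beta^2)^{1/2}.
\]
By Eq.~(\ref{n34}), $|\eta|\le m_Z|\zeta|(m+p)/D$. The wino equation in
(\ref{gaugino}) gives $|n_2|\le m_W|\eta|/(|M_2|-m)$. Together they imply
$c_W|n_2|\le\epsilon|\zeta|$, where
\[
\epsilon=\frac{m_W^2\,(m+L\sin2\beta)}{(L^2-m^2)(L-m)}
\]
is below $0.008$ in all three classes. Since $|\zeta|\le s_W+c_W|n_2|$,
\begin{equation}\label{X}
\Delta\le X\le\frac{\kappa^2}{(1-\epsilon)^2D}.
\end{equation}
The dependence of $R$ on the phase is bounded by maximising a quadratic in
$p\cos\phi$:
\[
p^2\sin^2\phi+u^2(m+p\cos\phi)^2\le p^2+\frac{u^2m^2}{1-u^2}
=p^2+\frac{m_h^2}{4}-m^2 .
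\]
The resulting bound on $R$ decreases with $|\mu|$, so we may put $|\mu|=L$:
\begin{equation}\label{ceiling}
R\le u\,M_0^2\,\frac{L^2\sin^22\beta+m_h^2/4-m^2}{(1-\epsilon)^4(L^2-m^2)^2},
\qquad M_0^2=\frac{4K\kappa^4}{v^2}=1.477\times10^5\GeV^2 .
\end{equation}
In each class this is largest at the smallest $\tan\beta$ and chargino mass.
Table~\ref{tab} lists the bounds on $R/u$ and $\Delta$, valid for all
$m<m_h/2$. Eqs.~(\ref{yh}) and (\ref{X}) also give
$|y_h|^2<2.4\times10^{-4}$. Without any input from dark matter we have
$\Bx<9.1\%$, $2.3\%$ and $11\%$ in classes (a), (b) and (c).

\begin{table}[t]
\begin{center}
\begin{tabular}{lccc}
\hline
 & (a) & (b) & (c)\\
\hline
\multicolumn{4}{l}{\it Every model in the class}\\
$R/u$, at most & 0.099 & 0.023 & 0.123\\
$10^3\Delta$, at most & 1.96 & 1.96 & 2.43\\
$\mlo$ (GeV) & 54 & 55 & 54\\
$J_{\rm pole}(22)$ for $m\le\mlo$, at most & 2.8 & 1.6 & 3.4\\
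$J_Z(22)$, at most & 1.0 & 1.0 & 1.5\\
$\Oh$ for $m\le\mlo$, at least & 0.18 & 0.18 & 0.15\\
$\Bx$ for $m\ge\mlo$, at most & {\bf 4.8\%} & {\bf 1.1\%} & {\bf 5.9\%}\\
\hline
\multicolumn{4}{l}{\it The models of Eq.~(\ref{family})}\\
$\tan\beta$ & 2 & 5 & 2\\
$\mu$ (GeV) & 1000 & 1000 & 900\\
$R/u$ & 0.0943 & 0.0214 & 0.116\\
$\mhi$ (GeV) & 58 & 60 & 58\\
$\Bx$, at least & {\bf 3.4\%} & {\bf 0.60\%} & {\bf 4.1\%}\\
$J_{\rm pole}(27)$ at $\mhi$, at least & 23 & 38 & 27\\
$\Oh$ at $\mhi$, at most & 0.07 & 0.05 & 0.06\\
$\sigma^n_{\rm SD}$ ($10^{-44}\,{\rm cm}^2$; limit 37) & 4 & 9 & 6\\
$|d_e|$ ($10^{-30}\,e\,$cm; limit 4.1), at most & 1.6 & 0.8 & 2.1\\
\hline
\end{tabular}
\end{center}
\caption{\label{tab}\em Values of the closed expressions given in the text. The
lower block refers to $\mlo\le m\le\mhi$.}
\end{table}

The relic density tightens these bounds, because it forces $m$ towards the Higgs
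pole, where $u$ is small. We show that $\Oh>0.12$ for all $m$ up to the value
$\mlo$ of the table. The other neutralinos and the charginos are too heavy to
coannihilate, and their exchange leads only to boson pairs, which are far above
threshold. Three contributions to $J$ remain. In what follows
$u_s=(1-4m^2/s)^{1/2}$, and the M{\o}ller velocity satisfies $v\le2u_s$.

The first is the Higgs pole. The cross section through $h$ is
\begin{equation}\label{sigh}
2u_s\sigma=\frac{(y_P^2+u_s^2y_S^2)\,\sqrt s\;\Gamma_{\rm SM}(\sqrt s)}
{(s-m_h^2)^2+m_h^2\Gamma_h^2}.
\end{equation}
Within $5$~GeV of the pole we use the narrow-width approximation. Its relative
error is of order $\Gamma_h/T\sim10^{-3}$ at freeze-out. The thermal average
\cite{GG} is then
\begin{equation}\label{pole}
\sv_{\rm pole}=\frac{\pi^2\Bx\Gamma_{\rm SM}\,m_h^2K_1(m_h/T)}{m^4\,T\,K_2(x)^2}
=A\,c(x)\,x^{3/2}e^{-\delta x},
\end{equation}
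with $\delta=m_h/m-2$ and
$A=\sqrt2\,\pi^{3/2}\Bx\Gamma_{\rm SM}\,m_h^{3/2}m^{-9/2}$. The factor $c(x)$
corrects the leading asymptotic form of the Bessel functions. It satisfies
$c\le1$, and $c\ge0.87$ for $x\ge27$. Hence
\begin{equation}\label{Jup}
J_{\rm pole}(22)\le1.18\times10^{11}\GeV^2\;A\,
\frac{e^{-22\delta}}{\delta\sqrt{22}} .
\end{equation}
Insert $\Bx\le R$ and the tabulated bound on $R/u$. The right-hand side becomes
proportional to $(1+4/\delta)^{1/2}(2+\delta)^{7/2}e^{-22\delta}$, which
increases with $m$, so it is enough to evaluate it at $\mlo$. In class (a), for
example, $\delta=0.317$ and $A\le3.62\times10^{-8}\GeV^{-2}$. For $m\le45$~GeV
the bound is below $10^{-3}$.

The second is Higgs exchange more than $5$~GeV from the pole. The tabulated
Standard Model widths \cite{YR} give
$\sqrt s\,\Gamma_{\rm SM}(\sqrt s)/(s-m_h^2)^2<5\times10^{-7}\GeV^{-2}$ there, up
to $\sqrt s=300$~GeV. Higher energies have negligible thermal weight. Thus
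$\sigma v<1.2\times10^{-10}\GeV^{-2}$ and $J_{\rm off}(22)<0.7$.

The third is $Z$ exchange. Apart from a helicity-suppressed term, smaller than
$10^{-13}\GeV^{-2}$, it gives
\[
2u_s\sigma=\frac{48\pi\Delta^2u_s^2\,\Gamma_\nu\Gamma_Z\,s/m_Z^2}
{(s-m_Z^2)^2+m_Z^2\Gamma_Z^2}\le1.22\times10^{-3}\GeV^{-2}\,\Delta^2u_s^2 ,
\]
where $\Gamma_\nu=0.167$~GeV is the width into one neutrino species. From
$u_s^2\le|{\bf p}_1-{\bf p}_2|^2/4m^2$ we get
$\langle u_s^2\rangle\le3K_3(x)/(2xK_2(x))\le1.7/x$ for $x\ge22$. Therefore
$J_Z(22)\le2.53\times10^5\Delta^2$, even on the $Z$ pole.

We add the three terms and use the left inequality in (\ref{bracket}). For
$45\GeV\le m\le\mlo$ we have $1/\omega(22)<0.9$. For $10\le m/{\rm GeV}\le45$ we
have $1/\omega(22)<3.7$ and no pole term. In both ranges $\Oh$ exceeds the value
in the table. A thermal relic with $\Oh\le0.12$ must then have $m>\mlo$, and
evaluating $u$ at $\mlo$ gives the upper bounds of $4.8\%$, $1.1\%$ and $5.9\%$.

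It remains to show that these bounds can be approached. Take $\mu>0$ and
decouple the wino, so that $m_{\chi_1^+}=\mu$. Let $M_1$ be the only complex
parameter, and choose
\begin{equation}\label{family}
M_1=m\,e^{-i\phi}+\frac{\kappa^2}{D}\,(p+m\,e^{-i\phi}),\qquad
\cos\phi=-\frac mp .
\end{equation}
The vector with $n_1=|n_1|e^{i\phi/2}$, $n_2=0$ and $n_{3,4}$ from
Eq.~(\ref{n34}) has $\eta=\kappa(pn_1+mn_1^*)/D$. It solves the bino equation in
(\ref{gaugino}), so it is a neutralino of mass $m$. It is the lightest one:
$|{\cal M}z|\ge\mu|z|$ on the two-dimensional higgsino subspace, so the other
two masses are at least $\mu$. Eq.~(\ref{n34}) gives
\[
|n_3|^2+|n_4|^2=X(\mu^2+m^2+2mp\cos\phi)/D=X,
\]
and normalisation then fixes $X=\kappa^2/(D+\kappa^2)$. Hence
\begin{equation}\label{Rfam}
y_S=0,\qquad R=u\,M_0^2\,\frac{\mu^2\sin^22\beta-m^2}{(\mu^2-m^2+\kappa^2)^2}.
\end{equation}
At the values of $\mu$ and $\tan\beta$ in the table, this is more than $92\%$ of
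the bound (\ref{ceiling}) for every $m$. The bino mass is nearly imaginary. For
instance $\tan\beta=2$, $\mu=1$~TeV and $m=56$~GeV correspond to
$M_1=(-2.4\pm56.0\,i)$~GeV and $\Bx=4.0\%$.

One member of each family has the observed relic density. We already know that
$\Oh>0.12$ at $\mlo$. At the mass $\mhi$ of the table we keep only the pole
term, and only the interval $27\le x\le57$, on which $T>1$~GeV. Jensen's
inequality for $x^{-1/2}$ with the weight $e^{-\delta x}$ gives
\begin{equation}\label{Jlow}
J_{\rm pole}(27)\ge1.18\times10^{10}\GeV^2\times8\times0.87\,A\;
\frac{e^{-27\delta}-e^{-57\delta}}{\delta\sqrt{27+1/\delta}} .
\end{equation}
In class (a), $\delta=0.157$ and $A=1.79\times10^{-8}\GeV^{-2}$, so that
$J\ge23$. The right inequality in (\ref{bracket}) then gives
$\Oh\le0.02+1/23<0.07$. The other classes are in the table. Since $\Oh$ is
continuous in $m$, it equals $0.12$ at some mass between $\mlo$ and $\mhi$. At
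that mass $\Bx$ is larger than at $\mhi$. We do not need to locate it, because
the remaining constraints hold over the whole interval.

Eq.~(\ref{boltz}) presupposes kinetic equilibrium, which can fail near the Higgs
pole when $h$ is the only mediator \cite{kinetic}. Here it is maintained by $Z$
exchange. A neutrino of energy $E\ll m$ has the transport cross section
$\sigma_T=10G_F^2\Delta^2E^2/3\pi$. Neutrinos alone therefore relax the
neutralino momentum at the rate
\[
\frac{n_\nu\langle\sigma_TE^2\rangle}{3mT}\simeq77\,\frac{G_F^2\Delta^2T^6}{m}.
\]
Our models have $\Delta\ge1.15\times10^{-3}$. This rate is then at least about
$200$ times the expansion rate at $T=1$~GeV, and the ratio grows as $T^4$.

The models pass the direct searches. The SD cross sections in the table are at
least four times smaller than the LZ minimum. The SI cross section (\ref{dd})
vanishes, and scattering through $y_P$ carries a factor
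$q^2/4m^2\lesssim10^{-5}$. The phase need not be finely adjusted. Moving $\phi$
by $7^\circ$ either way gives $|y_S|\le1.7\times10^{-3}$ and
$\sigma_{\rm SI}<1.6\times10^{-48}\,{\rm cm}^2$. Annihilation at rest, from
Eq.~(\ref{sigh}), is below $2\times10^{-28}\,{\rm cm^3/s}$, while dwarf galaxies
probe about $10^{-26}\,{\rm cm^3/s}$ \cite{Fermi}.

We turn to the dipole moments, and place the sleptons at $100$~TeV or above. The
one- and two-loop contributions to $a_\mu$ are of order
$(\alpha_W/4\pi)m_\mu^2\tan\beta/m_{\tilde l}^2$ and
$(\alpha_W/4\pi)^2m_\mu^2/\mu^2$, with $\alpha_W=0.034$. Both are below
$10^{-12}$. The one-loop EDM falls as $|M_1\mu|/m_{\tilde l}^4$ and is
negligible. At two loops the $\gamma h$ and $Zh$ diagrams vanish, since the
chargino sector is real. For the $WW$ diagram, Eqs.~(6c) and (7c) of
Ref.~\cite{GR} with a pure higgsino chargino read
\begin{equation}\label{edm}
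\frac{|d_e|}{e}=\frac{\alpha_W^2m_e\mu}{32\pi^2m_W^4}
\Big|\sum_{j=1}^3I_jf(m_j^2)\Big|,\qquad
f(z)=\int_0^1\frac{dt}{1-t}\,\frac{\ln S}{S-1}.
\end{equation}
Here $S=[t\mu^2+(1-t)z]/[t(1-t)m_W^2]$, $I_j=m_j\,{\rm Im}(N_{j3}N_{j4})$ and
${\cal M}=N^T{\rm diag}(m_j)N$. The indices $3$ and $4$ still label the
higgsinos.

The terms of the sum cancel to a large extent, as the following identity shows:
\begin{equation}\label{resolvent}
\sum_j\frac{I_j}{z-m_j^2}
=\kappa^2s_\beta c_\beta\,{\rm Im}M_1\;\frac{z-\mu^2}{\prod_j(z-m_j^2)} .
\end{equation}
To prove it, put the left-hand side over a common denominator. The numerator is
linear in $z$ because $\sum_jI_j={\rm Im}\,{\cal M}_{34}=0$. Its slope is
\[
\sum_jI_jm_j^2={\rm Im}({\cal M}{\cal M}^\dagger{\cal M})_{34}
=\kappa^2s_\beta c_\beta\,{\rm Im}M_1 .
\]
The constant term follows from the value of the left-hand side at $z=0$. With
$\det{\cal M}=-\mu(M_1\mu-\kappa^2\sin2\beta)$, this value is
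\[
{\rm Im}({\cal M}^{-1})_{34}
=\kappa^2s_\beta c_\beta\,\mu^2\,{\rm Im}M_1/|\det{\cal M}|^2 ,
\]
in agreement with (\ref{resolvent}).

Next, $\ln S/(S-1)=\int_0^\infty dr/[(1+r)(S+r)]$. It follows that
$f(z)=\int d\nu(w)/(z+w)$ for a positive measure $\nu$ on $w>0$. Use
Eq.~(\ref{resolvent}) at $z=-w$. Because $m_{2,3}\ge\mu$, we have
$(w+\mu^2)/\prod_j(w+m_j^2)\le1/(w\mu^2)$. The modulus of the sum in
Eq.~(\ref{edm}) is thus at most
$\kappa^2s_\beta c_\beta|{\rm Im}M_1|f(0)/\mu^2$. With $r_W=\mu^2/m_W^2$,
\[
f(0)=\int_0^1dt\,\frac{\ln[r_W/(1-t)]}{r_W-1+t}\le\frac{1+\ln r_W}{r_W-1},
\]
and we arrive at
\begin{equation}\label{edmbound}
\frac{|d_e|}{e}\le\frac{\alpha_W^2m_e}{64\pi^2}\,\frac{\kappa^2}{m_W^2}\,
\frac{|{\rm Im}M_1|\sin2\beta}{\mu\,(\mu^2-m_W^2)}
\left(1+\ln\frac{\mu^2}{m_W^2}\right).
\end{equation}
As the table shows, this is below the experimental limit although the phase is
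nearly maximal. As a check, the heavy-higgsino expansion of Ref.~\cite{GR}
reduces for $|M_1|\ll\mu$ to the same expression with the last bracket replaced
by $\frac12\ln(\mu^2/m_W^2)$. This gives about $6\times10^{-31}\,e\,$cm in
class (a).

The percentages above are leading-order values. Vertex corrections change the SI
and SD cross sections by up to $50\%$ and $30\%$ in the scans of
Ref.~\cite{Bao}, and we have not computed them for our models. The existence of
the solutions does not depend on corrections of this size. In classes (a) and
(b), $\Oh$ still crosses $0.12$ between $\mlo$ and $\mhi$ if all annihilation
rates are multiplied by any factor from $1/2$ to $3/2$. A loop contribution to
$y_S$ moves the blind spot \cite{loopblind} and can be absorbed in $\phi$. The
running of the two bino Yukawa couplings below the scalar masses only redefines
$\kappa$ and $\beta$ in Eqs.~(\ref{family}), (\ref{Rfam}) and (\ref{edmbound}).

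In conclusion, let $\Bx^{\max}$ be the largest branching fraction into a thermal
neutralino heavier than $10$~GeV, with heavy scalars and subject to the
constraints of Section~2. For charginos above $1$~TeV we have found
\begin{equation}
3.4\%<\Bx^{\max}<4.8\%\quad(\tan\beta\ge2),\qquad
0.6\%<\Bx^{\max}<1.1\%\quad(\tan\beta\ge5).
\end{equation}
The second range is the present counterpart of the $70\%$ of
Ref.~\cite{source}. Light sleptons or late entropy production may allow smaller
neutralino masses, but cannot take $\Bx$ beyond Eq.~(\ref{ceiling}). The
exclusion of the Higgs pole in Ref.~\cite{Bao} does not extend to a complex bino
mass. The models we have constructed have a neutralino of $54$ to $60$~GeV and
higgsinos at or just above the present LHC reach. Their SD cross section and
electron EDM lie within about an order of magnitude of the current limits. If
the Higgs boson is found to decay at the per cent level into neutralino dark
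matter heavier than $30$~GeV, Eq.~(\ref{real}) will point to a new source of CP
violation.

\end{document}
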